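# Size-independent non-Hermitian global synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simulations and circuit experiments indicate that non-reciprocal chains of Stuart–Landau oscillators can synchronize regardless of their initial state. The reported effect has two competing final states, disappears in windows of the chain length, and tolerates less disorder in longer chains. Here we prove that the same chains have a regime free of these limitations. Above a gain threshold, one synchronized state with nearly uniform amplitude attracts almost every initial state, at every length and for every disorder configuration below a fixed strength. The threshold, the disorder tolerance and the guaranteed convergence rate are independent of the length. At weak gain we derive mode-selection rules, including the exact coupling window in which the topological zero mode is selected in long chains. This window shows that the mode with the smallest inverse participation ratio can be unstable.

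## 1. Introduction

A large synchronized array should start without preparation and tolerate fabrication errors. One-dimensional arrays with reciprocal coupling do this poorly. A Kuramoto chain with independent random frequencies needs a coupling of order $\sqrt N$ to lock [1]. For diffusively coupled Stuart–Landau networks, the recent convergence theorems of Chen and Hsiao assume identical oscillators with initial phases in a half circle [2].

Directional coupling offers a way around these difficulties. Kopell and Ermentrout studied locked states in long anisotropic phase chains [3], and the non-Hermitian skin effect has been used to promote single-mode lasing [4, 5]. Zhang, Di and Zhang [6] posed the problem of obtaining synchronization that is at once independent of the initial state, scalable and robust. Their simulations and experiments on Hatano–Nelson and non-reciprocal Su–Schrieffer–Heeger (SSH) chains showed global synchronization, which they attributed to the linear mode with minimal inverse participation ratio (IPR). They also found unsynchronized lengths, and a success probability under strong disorder that falls with size. Size-driven transitions were observed again in [7].

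The closest later study is that of Belyansky et al. [8], who mapped the phase diagram of the clean Hatano–Nelson model numerically. They found multistability and chaos at intermediate gain, and a "static condensate" with phase step $\pi/2$ at large gain. To our knowledge, global attraction has not been proved for either chain.

In this work, we solve the problem posed in [6] for both chains. Theorems 1 and 4 show that the state with phase step $\pi/2$ survives disorder and attracts almost every initial state, under conditions that do not involve $N$. Theorems 2 and 3 treat the weak-gain limit behind the mode selection in [6]. All results are analytical.

## 2. Skin global synchronization at every size

We consider the open chain of [6], allowing every parameter to depend on the site:

$$\dot Z_l=(i\omega_l+\alpha_l-\beta_l|Z_l|^2)Z_l-i(J_{+,l}Z_{l+1}+J_{-,l-1}Z_{l-1}).\tag{1}$$

Here $l=1,\dots,N$, $Z_0=Z_{N+1}=0$ and $\alpha_l,\beta_l>0$. Define the free amplitudes and normalized couplings

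$$R_l=\sqrt{\alpha_l/\beta_l},\qquad a_l=J_{+,l}R_{l+1}/R_l,\qquad b_l=J_{-,l}R_l/R_{l+1}.$$

A *synchronized state* is a nonzero solution $e^{i\Omega t}Z(0)$. Attraction and stability are understood modulo the common phase, and "stable" means exponentially stable.

**Theorem 1.** *Let $J_+>J_->0$, $\delta=J_+-J_-$ and $\epsilon=\delta/(100J_+)$. Suppose that, for all $l$,*

$$\alpha_l\ge J_+/\epsilon,\qquad |\omega_l-\omega_0|\le\epsilon\delta,\qquad |a_l/J_+-1|\le\epsilon,\qquad |b_l/J_--1|\le\epsilon.\tag{2}$$

*Then, for every $N\ge2$, one stable synchronized state attracts Lebesgue-almost every initial state, with error $O(e^{-\delta t/3})$. Its amplitudes satisfy $\big||Z_l|/R_l-1\big|<1.2\epsilon$, and each phase step is within $\arcsin 4\epsilon$ of $\pi/2$.*

The prefactor of the exponential may depend on $N$ and on the initial state. An exceptional set is unavoidable, since $Z=0$ is a solution.

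**Proof.** Choose units with $J_+=1$ and write $q=J_-$, so that $\delta=1-q=100\epsilon$. With $Z_l=i^lR_le^{i\omega_0t}Y_l$ and $\Delta_l=\omega_l-\omega_0$,

$$\dot Y_l=[i\Delta_l+\alpha_l(1-|Y_l|^2)]Y_l+a_lY_{l+1}-b_{l-1}Y_{l-1}.$$

The argument has three steps.

*First, almost every trajectory has all amplitudes near one.* Let $r_l=|Y_l|$. The largest amplitude strictly decreases whenever it is at least $1.02$, so eventually all $r_l\le1.02$. The coupling then contributes less than $2.07$ to $|\dot r_l|$. Also, $|\alpha_lr(1-r^2)|>2.1$ whenever $r\ge1/4$ and $|r-1|\ge1.1/\alpha_l$. Hence each site eventually satisfies one of two bounds permanently: $r_l\le1/4$, or $|r_l-1|\le1.1/\alpha_l$.

Consider two solutions that obey the first bound on a nonempty set $S$, and the second bound elsewhere, for all $t\ge0$. For complex numbers with difference $d=Y-Y'$,

$$\operatorname{Re}\big[d^*(|Y|^2Y-|Y'|^2Y')\big]=\tfrac12(|Y|^2+|Y'|^2)|d|^2+\tfrac12(|Y|^2-|Y'|^2)^2.\tag{3}$$

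This lies between $\frac12$ and $\frac32$ times $(|Y|^2+|Y'|^2)|d|^2$. Let $U$ and $U'$ be the sums of $|d_l|^2$ over $S$ and over its complement. The coupling matrix has Euclidean norm at most $2.02$, so

$$\tfrac12\tfrac{d}{dt}(U-U')\ge81U-2.2U'-2.02(U+U')\ge5(U-U').$$

Both solutions are bounded, which forces $U(0)\le U'(0)$. The initial states of such solutions therefore lie on a Lipschitz graph over the coordinates outside $S$. This is a null set, and so are its preimages under the flow at integer times.

Discarding these sets, we may assume that the trajectory eventually stays in a compact subset of the region $|r_l-1|<1.2\epsilon$.

*Second, this region carries a Lyapunov function.* Put $Y_l=r_le^{i\theta_l}$, $\psi_l=\theta_{l+1}-\theta_l$, $\tilde a_l=a_lr_{l+1}/r_l$ and $\tilde b_l=b_lr_l/r_{l+1}$. Then

$$\begin{aligned}\dot r_l&=v_l:=\alpha_lr_l(1-r_l^2)+a_lr_{l+1}\cos\psi_l-b_{l-1}r_{l-1}\cos\psi_{l-1},\\ \dot\theta_l&=\Delta_l+\tilde a_l\sin\psi_l+\tilde b_{l-1}\sin\psi_{l-1}.\end{aligned}\tag{4}$$

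Thus $\dot\psi_l=\Delta_{l+1}-\Delta_l+(M\sin\psi)_l$, where

$$(Mx)_l=\tilde a_{l+1}x_{l+1}-\tilde a_lx_l+\tilde b_lx_l-\tilde b_{l-1}x_{l-1},\qquad x_0=x_N=0.$$

The coefficients $\tilde a_l$ and $\tilde b_l$ equal $1$ and $q$ up to relative errors of at most $4\epsilon$. Let $M_0$ be the matrix without these errors.

We use the skin-weighted product $\langle x,y\rangle=\sum p_lx_ly_l$ with $p_l=q^{-l}$, and its norm $\|\cdot\|$. As with Volterra's weights for predator–prey chains, the off-diagonal terms cancel:

$$\langle x,M_0x\rangle=-\delta\|x\|^2.\tag{5}$$

Each of the four terms of $M_0$ has operator norm at most one. Hence $\|M-M_0\|\le16\epsilon$ and $\|Mx\|\ge84\epsilon\|x\|$. We can therefore define $\sigma(r)$ by

$$\dot\psi=M(\sin\psi-\sigma).$$

To bound $\sigma$, note that $\Delta_l+\tilde a_l\sigma_l+\tilde b_{l-1}\sigma_{l-1}$ has a common value $\Omega'$ for $l=1,\dots,N$. Write this as $\sigma_l+q\sigma_{l-1}=\Omega'-f_l$, with $|f|_\infty\le\epsilon\delta+8\epsilon|\sigma|_\infty$. Then

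$$\sigma_l=\sum_{j=0}^{l-1}(-q)^j(\Omega'-f_{l-j}).$$

The condition $\sigma_N=0$ gives $|\Omega'|\le2|f|_\infty/\delta$. The partial sums of $(-q)^j$ lie in $[0,1]$, so $|\sigma|_\infty\le3|f|_\infty/\delta\le3\epsilon+0.24|\sigma|_\infty$. Therefore $|\sigma|_\infty\le4\epsilon$.

A variation $\xi$ of $r$ changes the vector $\log(r_{l+1}/r_l)$ by at most $2.03\|\xi\|$ in norm, to first order. Since $M\sigma$ does not depend on $r$,

$$\|D\sigma\,\xi\|\le\frac{4(1.04)(4\epsilon)(2.03)}{84\epsilon}\|\xi\|\le0.41\|\xi\|.\tag{6}$$

Disorder tilts the phase potential and makes it multivalued. We restore periodicity, in the spirit of the periodic Lyapunov functions of [9], by a Möbius change of angle of the type used in [10]:

$$s_l:=\sin\chi_l=\frac{\sin\psi_l-\sigma_l}{1-\sigma_l\sin\psi_l},\qquad \cos\chi_l=\frac{\sqrt{1-\sigma_l^2}\,\cos\psi_l}{1-\sigma_l\sin\psi_l}.$$

With products taken componentwise,

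$$\dot\psi=M[(1-\sigma\sin\psi)s],\qquad \dot\chi=\frac{\sqrt{1-\sigma^2}}{1-\sigma\sin\psi}\,\dot\psi-\frac{\cos\chi}{1-\sigma^2}\,\dot\sigma.$$

In particular, $\|\dot\psi\|\le4.4\|s\|$. In the first term of $\dot\chi$, each of the four coefficients of $M_0$ acquires a factor between $(1-4\epsilon)^3$ and $(1+4\epsilon)^2/(1-4\epsilon)$. These factors are within $13\epsilon$ of one. Together with Eq. (6), this gives

$$\dot\chi=M_0s+\mathcal E,\qquad \|\mathcal E\|\le52\epsilon\|s\|+\tfrac12\|v\|.\tag{7}$$

Next, $\alpha_l(1-3r_l^2)\le-1.9/\epsilon$. For any variation $(\xi,\zeta)$ of $(r,\psi)$, Eq. (4) therefore gives

$$\langle\xi,Dv(\xi,\zeta)\rangle\le-\epsilon^{-1}\|\xi\|^2+2.1\|\xi\|\|\zeta\|.\tag{8}$$

Taking $(\xi,\zeta)=(v,\dot\psi)$ yields $\langle v,\dot v\rangle\le-\epsilon^{-1}\|v\|^2+10\|v\|\|s\|$. Define

$$\mathcal L=\sum_lp_l(1-\cos\chi_l)+\tfrac1{40}\|v\|^2.$$

Using Eqs. (5) and (7), we obtain

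$$\dot{\mathcal L}\le-48\epsilon\|s\|^2+\|s\|\|v\|-\frac{\|v\|^2}{20\epsilon}\le-38\epsilon\|s\|^2-\frac{\|v\|^2}{40\epsilon}.\tag{9}$$

*Third, exactly one equilibrium is stable.* By LaSalle's principle, the limit set lies in $\{s=0,\ v=0\}$. When $s=0$, the phases $\psi$ are determined by $r$ and by the signs $e_l=\cos\chi_l=\pm1$.

For fixed signs, Eqs. (6) and (8) show that the map $r\mapsto v(r,\psi(r))$ has a negative definite derivative on the convex box $|r_l-1|<1.2\epsilon$. It thus has at most one zero, and $(s,v)$ are local coordinates there. The equilibria are finite in number, so the trajectory converges to one of them.

At an equilibrium, the quadratic part of $\mathcal L$ is $\frac12\sum p_le_ls_l^2+\frac1{40}\|v\|^2$. By Eq. (9), its derivative along the linearized flow is negative definite. The inertia theorem [11] then says that the equilibrium is hyperbolic, with as many unstable directions as the form has negative squares.

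If some $e_l=-1$, the stable manifold consequently has measure zero. The equilibrium with all $e_l=1$ must therefore exist and attract almost every initial state. Near it, $\|s\|^2\ge1.8\sum p_l(1-\cos\chi_l)$, so $\dot{\mathcal L}\le-\frac23\delta\mathcal L$. This gives the stated rate. ∎

**The order of the gain threshold is optimal.** Take the clean chain with $N=2$ and $\beta=1$. The variables $x=|Z_1|^2$, $y=|Z_2|^2$ and $c=\operatorname{Im}(Z_1^*Z_2)$ obey

$$\dot x=2(\alpha-x)x+2J_+c,\quad \dot y=2(\alpha-y)y-2J_-c,\quad \dot c=(2\alpha-x-y)c+J_+y-J_-x.$$

With $g=\delta/(J_++J_-)$, there is an equilibrium $x=\alpha(1+g)$, $y=\alpha(1-g)$, $c=2\alpha^2g^2/\delta$. Its characteristic polynomial is

$$\lambda^3+4\alpha\lambda^2+4[J_+J_-+\alpha^2(1-3g^2)]\lambda+8\alpha(J_+J_--\alpha^2g^2).$$

If $3\alpha^2g^2<J_+J_-$, it is stable by the Routh–Hurwitz criterion and satisfies $c^2<xy$. It then represents two attractors, with opposite signs of $\operatorname{Re}(Z_1^*Z_2)$. For $J_-\ge J_+/2$, this happens whenever $\alpha\le0.6J_+^2/\delta$. In that range of couplings, the threshold $100J_+^2/\delta$ for all lengths is optimal up to its constant.

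**Disorder of order $\delta$ can destroy locking.** Keep the other assumptions in Eq. (2), take $N$ even, and set $\Delta_l=(-1)^lW$. The first step of the proof still holds, and Eq. (4) gives $\sum(-1)^l\dot\theta_l\ge N(W-1.08\delta)$. For $W\ge1.1\delta$, almost no trajectory locks.

**Weak gain.** Now let $\omega_l=\omega_0$, $\alpha_l=\alpha$ and $\beta_l=\beta$. Substitute $Z_l=\sqrt{\alpha w_l/\beta}\,e^{i\omega_0t}u_l$, where $w_{l+1}/w_l=J_{-,l}/J_{+,l}$. Then

$$\dot u_l=-i(Hu)_l+\alpha(1-w_l|u_l|^2)u_l.\tag{10}$$

The matrix $H$ is real symmetric, with hoppings $\sqrt{J_{+,l}J_{-,l}}$. It has simple eigenvalues $E_n$ and real orthonormal eigenvectors $\phi_n$. Write $u=\sum C_ne^{-iE_nt}\phi_n$.

We say that mode $n$ is *selected* on an open set of initial states if the following holds as $\alpha\to0$ at fixed $\alpha/\beta$. Equation (1) has a stable synchronized state whose profile and frequency tend to those of mode $n$, and it attracts any given compact subset of the set once $\alpha$ is small enough.

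For the Hatano–Nelson chain, $\phi_n(l)\propto\sin k_nl$ with $k_n=n\pi/(N+1)$. Modes $1$ and $N$ are the in-phase and anti-phase skin modes of [6].

**Theorem 2.** *Let $J_{\pm,l}=J_\pm$, $N\ge13$, $3\nmid N+1$ and $(N+1)\delta\ge45\sqrt{J_+J_-}$. Then mode $1$ is selected on $\{|C_1|>|C_N|\}$, and mode $N$ is selected on $\{|C_1|<|C_N|\}$.*

The proof is in Supporting Information 1 and 2. For any initial distribution with a density, the synchronization probability thus tends to one, and two initial coefficients predict the final state.

## 3. Topological global synchronization

The SSH chain of [6] has $N=2L-1$ sites $A_1,B_1,\dots,B_{L-1},A_L$. With $J_+>J_->0$ and $J>0$, it obeys

$$\begin{aligned}\dot Z_{j,A}&=(i\omega_0+\alpha-\beta|Z_{j,A}|^2)Z_{j,A}-i(J_-Z_{j,B}+JZ_{j-1,B}),\\ \dot Z_{j,B}&=(i\omega_0+\alpha-\beta|Z_{j,B}|^2)Z_{j,B}-i(J_+Z_{j,A}+JZ_{j+1,A}).\end{aligned}\tag{11}$$

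Label its topological zero mode by $n=0$. Put $P^2=\sum_{n\ne0}|C_n|^2$ and $\nu=J_+J_-/J^2$.

**Theorem 3.** *If*

$$\sqrt{J_+J_-}<J<J_+\tag{12}$$

*and $L$ is sufficiently large, the zero mode is selected on $\{|C_0|>\nu^{L/4}P\}$. For all but countably many such $J$, it is selected on all of $\{C_0\ne0\}$. If Eq. (12) fails, the synchronized state that continues the zero mode is unstable for every $L\ge2$ and all sufficiently small $\alpha$.*

The proof is in Supporting Information 3. For $J_+=0.56$ and $J_-=0.1$, the window is approximately $0.237<J<0.56$. This agrees with the skin state at $J=0.2$, the topological state at $J=0.5$ and the two-frequency cluster at $J=1$ in [6]. Their example $J=0.35$ is strongly nonlinear and lies outside the weak-gain limit.

The theorem also gives a counterexample to the minimal-IPR rule. At $J=J_+$, the zero mode is flat on the $A$ sublattice and has the smallest IPR in long chains, yet it is unstable.

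At large gain the restriction on $J$ disappears, even though half of the bonds are reciprocal. We prove this for a wider class of chains.

**Theorem 4.** *Fix $0<\kappa<1$ and reference couplings $\bar a_l,\bar b_l\in[\kappa,1]$. Suppose that each bond is either directed, $\bar a_l-\bar b_l\ge\kappa$, or reciprocal, $\bar a_l=\bar b_l$. Suppose also that no two reciprocal bonds are adjacent and that bond $N-1$ is directed.*

*There are $\epsilon\in(0,0.01]$ and $\gamma>0$, depending only on $\kappa$, with the following property. If $1/\alpha_l$, $|\omega_l-\omega_0|$, $|a_l/\bar a_l-1|$ and $|b_l/\bar b_l-1|$ are all at most $\epsilon$, then one stable synchronized state attracts almost every initial state, with error $O(e^{-\gamma t})$. It satisfies $\big||Z_l|/R_l-1\big|<1.2\epsilon$. If all $\omega_l=\omega_0$, its frequency is exactly $\omega_0$.*

The proof is in Supporting Information 4. Numbering the sites from the right and rescaling time puts Eq. (11) in this class for every $J>0$. Both sublattices then oscillate at nearly full amplitude and at the zero-mode frequency. The theorem also covers strongly disordered Hatano–Nelson couplings.

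## 4. Discussion and conclusion

We have proved that both chains of [6] can be independent of the initial state, scalable and robust at the same time. The mechanism is Eq. (5): in the skin-weighted norm, non-reciprocity damps every phase pattern at a rate that does not decrease with length.

The two regimes have different scope. Theorems 1 and 4 are uniform in $N$, but need much larger gain than was simulated in [6], and their constants are not optimized. Theorems 2 and 3 need a gain that is small depending on $N$ and on the compact set of initial states. Intermediate gain, including the nonlinear skin states of [6], is not covered. The chaos found numerically in [8] indicates that no unconditional theorem holds there.

## Supporting Information 1. Averaging

In the slow time $\tau=\alpha t$, the time average of Eq. (10) is

$$C_n'=C_n-\sum_{E_i+E_j=E_m+E_n}\Big(\sum_lw_l\,\phi_i\phi_j\phi_m\phi_n\Big)C_iC_jC_m^*.\tag{S1}$$

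This is a mode-competition system of Lamb's type [12], with saturation coefficients $K_{nm}=\sum_lw_l\phi_n(l)^2\phi_m(l)^2$. Since $\sum w_l|u_l|^4$ is comparable to $|C|^4$, each nonzero solution stays bounded and bounded away from zero. The circle $\Gamma_n$, on which $|C_n|^2=1/K_{nn}$ and all other coefficients vanish, consists of equilibria.

**Lemma.** *For small $\alpha$, $\Gamma_n$ continues to a synchronized state. If $\Gamma_n$ is linearly stable modulo phase, mode $n$ is selected on its basin under Eq. (S1). If $\Gamma_n$ has a positive eigenvalue, the synchronized state is unstable.*

**Proof.** Write $u=e^{i\vartheta}(K_{nn}^{-1/2}\phi_n+\sum y_m\phi_m)$ with $y_n$ real. Then $\dot y=Ty+\alpha g(y)$, where $g$ is smooth and $T=\operatorname{diag}(-i(E_m-E_n))$. We have $g_n(0)=0$ and $\partial g_n/\partial y_n(0)=-2$. The implicit function theorem, applied to $g_n=0$ and the remaining equations, gives an equilibrium $y^\alpha=O(\alpha)$.

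The variable $\xi=e^{-Tt}(y-y^\alpha)$ obeys

$$\dot\xi=\alpha\big[e^{-Tt}Dg(0)e^{Tt}+O(\alpha+|\xi|)\big]\xi.$$

The first matrix is a trigonometric polynomial in $t$. Its mean $G$ is the linearization of Eq. (S1) modulo phase. A bounded substitution of the form $1+O(\alpha)$ removes its oscillating part.

If $G$ is stable, a quadratic Lyapunov function for $G$ gives exponential convergence on a ball independent of $\alpha$. Under Eq. (S1), a compact subset of the basin enters the interior of this ball by a common finite $\tau$. By the averaging theorem [13], solutions of Eqs. (10) and (S1) differ by $O(\alpha)$ up to that time, so the true solutions enter it too.

Finally, first-order perturbation theory shows that the eigenvalues of $T+\alpha Dg(y^\alpha)$ have real parts $\alpha\operatorname{Re}\lambda+o(\alpha)$, with $\lambda$ ranging over the spectrum of $G$. This proves the instability statement. ∎

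## Supporting Information 2. Proof of Theorem 2

Here $w_l=q^l$ with $q=J_-/J_+$, and $E_n\propto\cos k_n$. Put $\bar n=N+1-n$, so that $E_{\bar n}=-E_n$ and $\phi_{\bar n}(l)=(-1)^{l+1}\phi_n(l)$.

*Resonances.* A resonance in Eq. (S1) is a vanishing sum of the eight roots of unity $e^{\pm ik}$, with $k\in\{k_i,k_j,k_{\bar m},k_{\bar n}\}$. Their orders are prime to 3. By the classification in [14, Section 3], a minimal vanishing sum of at most eight such roots is a rotated regular 2-, 5- or 7-gon.

Eight can only be decomposed as $2+2+2+2$, so the four angles form two pairs $\{k,\pi-k\}$. Hence either $\{i,j\}=\{m,n\}$, or $j=\bar i$ and $m=\bar n$. Equation (S1) becomes

$$C_n'=C_n(1-2G_n+K_{nn}|C_n|^2)-C_{\bar n}^*\Pi_n,\tag{S2}$$

where $G_n=\sum_mK_{nm}|C_m|^2$ and $\Pi_n=\sum_{m\ne n,\bar n}K_{nm}C_mC_{\bar m}$.

*A gap in saturation.* We claim that

$$K_{nm}>3K_{1m}\qquad\text{for }2\le n\le N-1\text{ and all }m.\tag{S3}$$

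Let $\eta=(1-q)^2/(4q)$ and $c(k)=(1+\sin^2k/\eta)^{-1}$. Put $x=\sin^2k_n/\eta$ and $y=\sin^2k_m/\eta$. Summing geometric series gives, up to a common positive factor,

$$K_{nm}=1-c(k_n)-c(k_m)+\frac{c(k_n+k_m)+c(k_n-k_m)}2=\frac{x}{1+x}\,\frac{y}{1+y}\Big(1+\frac{\mathcal N}{\mathcal D}\Big),\tag{S4}$$

$$\mathcal N=5+x+y+2\eta(1-x-y-xy),\qquad \mathcal D=1+2(x+y)-4\eta xy+(x-y)^2.$$

For $0\le x,y\le1/\eta$, we have $\mathcal N\ge1+2\eta$ and $\mathcal D\ge(1+|x-y|)^2$. We also have $\partial_x\mathcal N\ge-1-2\eta$ and $\partial_x\sqrt{\mathcal D}\le1$.

Let $x_1=\sin^2k_1/\eta$. The hypotheses give $x_1\le1/50$ and $x\ge4x_1\cos^2k_1\ge3.8x_1$. As $x_1$ is increased to $x$, each of $1+x$, $1/\mathcal N$ and $\sqrt{\mathcal D}$ grows by a factor of at most $1+x-x_1$. Therefore

$$K_{nm}/K_{1m}\ge(x/x_1)(1+x-x_1)^{-4}.$$

The right side is unimodal in $x$. It is at least $3.8/1.056^4>3$ at $x=3.8x_1$, and at least $50/16>3$ at $x=1$. This proves Eq. (S3) for $x\le1$.

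If $x>1$, then $\eta<1$, so $\mathcal N/\mathcal D\le7.04$ at $x_1$. The ratio is then at least $\frac12\cdot\frac{50}{8.04}>3$.

*Convergence.* Let $I_n=|C_n|^2+|C_{\bar n}|^2$. We have $2|C_nC_{\bar n}|\le I_n$ and $|\Pi_n|\le G_n-K_{nn}\sum_{m\in\{n,\bar n\}}|C_m|^2$. Equation (S2) then gives

$$(1-3G_n)I_n\le\tfrac12I_n'\le(1-G_n)I_n.$$

If $I_1(0)>0$, Eq. (S3) shows that $I_n/I_1$ decays exponentially for $2\le n\le N-1$. Hence $\Pi_1$ decays exponentially and $I_1$ stays bounded below. The imbalance $\rho=(|C_1|^2-|C_N|^2)/I_1$ obeys

$$\rho'=\rho\big[K_{11}I_1(1-\rho^2)+O(|\Pi_1|)\big].$$

It keeps its sign and, if nonzero, tends to $\pm1$. The solution therefore approaches $\Gamma_1$ or $\Gamma_N$.

For $n\ne\bar n$, the eigenvalues at $\Gamma_n$ are $-2$ and $1-2K_{nm}/K_{nn}$ with $m\ne n$. They are negative for $n=1,N$, by Eq. (S3) and $K_{1N}=K_{11}$. The Lemma completes the proof. ∎

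Some length condition is needed. For the values $N=15$ and $q=2/3$ used in [6], Eq. (S4) gives $K_{22}<1.10$ and $K_{2m}>0.57$ for all $m$. Mode 2 is then an additional attractor at sufficiently weak gain.

## Supporting Information 3. Proof of Theorem 3

Put $J_0=\sqrt{J_+J_-}$, $Q=J_+/J_-$ and $\mu=Q\nu=J_+^2/J^2$. Equation (12) reads $\nu<1<\mu$. The weights are $w(A_j)=Q^j$ and $w(B_j)=Q^{j+1}$. The zero mode lives on the $A$ sites, with

$$\phi_0(A_j)^2\propto\nu^j,\qquad m_j:=w(A_j)\phi_0(A_j)^2\propto\mu^j.$$

The other modes have $E=\pm|J_0+Je^{ik}|$, where $k=\pi/L,\dots,(L-1)\pi/L$, and

$$\phi(B_j)=\frac{\sin kj}{\sqrt L},\qquad \phi(A_j)=\frac{J_0\sin kj+J\sin k(j-1)}{E\sqrt L}.\tag{S5}$$

Linearizing Eq. (S1) at $\Gamma_0$ couples each $C_n$ only to the conjugate coefficient at energy $-E_n$. The eigenvalues are $-2$, $1-K_{0n}/K_{00}$ and $1-3K_{0n}/K_{00}$, for $n\ne0$.

*Outside the window.* The sequences $m_j$ and $\phi_0(A_j)^2$ are monotone in the same direction. Completeness of the modes and Chebyshev's sum inequality give

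$$\sum_nK_{0n}=\sum_jm_j\le L\sum_jm_j\phi_0(A_j)^2=LK_{00}.$$

One of the $2L-2$ nonzero modes therefore has $K_{0n}\le K_{00}/2$. The Lemma gives instability.

*Inside the window.* Below, $c$ and $c'$ are positive constants independent of $L$. Write $u=z+h$, where $z=C_0\phi_0$. The remainder $h$ has Euclidean norm $P$ and zero time average, which we denote by an overline.

By Eq. (S5), $\overline{|h_N|^2}\ge cL^{-3}P^2$ at the last site. Since $\bar h=0$, Eq. (3) gives

$$\overline{\operatorname{Re}(h_l^*|u_l|^2u_l)}\ge\tfrac12\overline{(|u_l|^2+|z_l|^2)|h_l|^2}\ge\tfrac16\overline{(|z_l|^2+|h_l|^2)|h_l|^2}.$$

Keeping only the last site and applying Jensen's inequality,

$$P'/P\le1-cL^{-3}\mu^L|C_0|^2-cL^{-6}Q^LP^2.\tag{S6}$$

For the zero mode, use $\overline{|u|^2u}=|z|^2z+2z\overline{|h|^2}+z^*\overline{h^2}+\overline{|h|^2h}$. Since $w\phi_0^2\le c'\mu^L$ and $w|\phi_0|\le c'Q^L\nu^{L/2}$,

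$$|C_0|'/|C_0|\ge1-K_{00}|C_0|^2-3c'\mu^LP^2-c'Q^L\nu^{L/2}P^3/|C_0|.\tag{S7}$$

Now $K_{00}\le c'L\max(1,\mu\nu)^L$ is exponentially smaller than $\mu^L$. If $P/|C_0|<\nu^{-L/4}$, the last two terms of Eq. (S7) are exponentially smaller than $Q^LP^2$.

For large $L$, subtracting Eq. (S7) from Eq. (S6) thus shows that this cone is invariant and that $P/|C_0|$ decays exponentially in it. The solution approaches $\Gamma_0$. This circle is linearly stable because $K_{0n}\ge cL^{-3}\mu^L>K_{00}$, so the Lemma applies.

The last term of Eq. (S7) is absent unless $E_i+E_j=E_m$ for three nonzero modes. Each function $E_i+E_j-E_m$ is analytic in $J>0$ and is asymptotic to an odd multiple of $J$, so its zeros are isolated. Outside a countable set of $J$, the argument therefore applies whenever $C_0\ne0$. ∎

At $J=J_+$ the physical intensities $m_j$ are constant, so the zero mode has IPR $1/L$. For every other mode, Eq. (S5) gives $|\phi|\le c'(d+1)|\phi(A_L)|$ at $d$ cells from the right end. The weights decay as $Q^{-d}$, so the last site carries a fixed fraction of the intensity. These modes have IPR bounded below independently of $L$, which verifies the counterexample in Section 3.

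## Supporting Information 4. Proof of Theorem 4

All constants here depend only on $\kappa$. The first step of the proof of Theorem 1 is unchanged. Build $M_0$ from $\bar a_l,\bar b_l$, and define

$$\pi_1=1,\qquad \pi_{l+1}=\pi_l\bar a_l/\bar b_l,\qquad p_l=\pi_l\bar a_l\ \ (l<N),\qquad p_N=\pi_N.$$

Neighbouring weights are comparable, and $\pi_j/\pi_l\lesssim(1-\kappa)^{(l-j)/2}$ for $j\le l$. Let $x_D$ and $x_R$ be the parts of $x$ on directed and reciprocal bonds. Since $p_l\bar a_{l+1}=p_{l+1}\bar b_l$,

$$\langle x,M_0x\rangle\le-\kappa\|x_D\|^2.\tag{S8}$$

*Uniform inverses.* If $\bar a_lx_l+\bar b_{l-1}x_{l-1}=\Omega'-f_l$ for all $l$, then

$$p_lx_l=\sum_{j\le l}(-1)^{l-j}\pi_j(\Omega'-f_j).$$

The condition $x_N=0$ determines $\Omega'$. Its coefficient is at least $\pi_N-\pi_{N-1}\ge\kappa\pi_N$. Hence $|\Omega'|\lesssim|f|_\infty$ and, by Cauchy–Schwarz, $\sqrt{\pi_N}|\Omega'|\lesssim\|f\|$. The geometric decay of $\pi_j/\pi_l$ and Young's convolution inequality then give $|x|_\infty\lesssim|f|_\infty$ and $\|x\|\lesssim\|f\|$.

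For arbitrary $x$ we may take $f_j=\sum_{m=j}^{N-1}(M_0x)_m$, and the same convolution bound gives $\|f\|\lesssim\|M_0x\|$. Thus $\|x\|\lesssim\|M_0x\|$.

For small $\epsilon$, the calculations leading to Eqs. (6)–(8) now yield

$$|\sigma|_\infty\lesssim\epsilon,\qquad \|D\sigma\|\lesssim\epsilon,\qquad \|\mathcal E\|\lesssim\epsilon(\|s\|+\|v\|).$$

Equation (8) holds with $2.1$ replaced by a constant.

*Damping the reciprocal bonds.* We add a cross term, as in hypocoercivity theory [15]. Put

$$y=M_0s_R,\qquad X=\langle y,s\cos\chi\rangle.$$

Both $y$ and $\dot y$ are supported on directed bonds. Moreover, $|y_l|\le2$, $\|y\|\gtrsim\|s_R\|$ and $\|\dot y\|\lesssim\|s\|+\|\mathcal E\|$. Therefore

$$\begin{aligned}\dot X&=\langle y,(1-2s^2)(y+M_0s_D+\mathcal E)\rangle+\langle\dot y,s\cos\chi\rangle\\ &\ge\|y\|^2-8\|s_D\|^2-O\big(\|s\|\|s_D\|+\|s\|\|\mathcal E\|\big)\\ &\ge c\|s_R\|^2-O\big(\|s_D\|^2+\|s\|\|\mathcal E\|\big).\end{aligned}$$

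Take $\mathcal L=\sum p_l(1-\cos\chi_l)-\lambda X+\|v\|^2$. Choose $\lambda=\lambda(\kappa)>0$ so small that $|\lambda X|\le\frac14\|s\|^2$ and that Eq. (S8) absorbs the term $\lambda\,O(\|s_D\|^2)$. Then, for small $\epsilon$,

$$\dot{\mathcal L}\le-(c_1-O(\epsilon))\|s\|^2+O(\|s\|\|v\|)-2\epsilon^{-1}\|v\|^2\le-c_2(\|s\|^2+\|v\|^2).$$

The bound on $\lambda X$ preserves the signature of $\mathcal L$ at every equilibrium, so the third step of the proof of Theorem 1 applies. Near the stable equilibrium, $\mathcal L$ is comparable to $\|s\|^2+\|v\|^2$, which gives a rate $\gamma(\kappa)$. If all $\Delta_l=0$, then $\sigma=0$, and Eq. (4) gives $\Omega=\omega_0$. ∎
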